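\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Oo}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Finite type invariants, simple currents, and the orientation of knots and links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
It is an old question whether finite type invariants can tell a knot from its reverse. We prove that they can, with coefficients in $\mathbb F_p$ for any odd prime $p$, for null-homotopic knots in every closed oriented $3$-manifold other than $S^3$. We also prove that they detect orientation within every concordance class of links in $S^3$ with at least two components. This includes the classes of the Hopf link and of the unlink, on which Milnor's invariants give no information. The invariants are reductions of Reshetikhin--Turaev invariants for an orbifold of quantum $\mathfrak{sl}_{p^2}$. The case of knots in $S^3$ remains open.
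\end{abstract}
\maketitle

\section{Introduction}
Let $L$ be an oriented knot or link, and let $-L$ be the result of reversing all of its components. An invariant with values in an abelian group has \emph{finite type} if, for some $n$, its alternating sum over the resolutions of any $n$ double points vanishes. Budney, Conant, Scannell and Sinha \cite{bcss} conjectured that the Taylor tower for the space of knots captures these invariants over the integers, and Conant \cite{conant} identified the antidiagonal of its rational $E^2$ page with the space of Feynman diagrams. Behind such results lies the question of how much the invariants know. The first test is whether they distinguish $L$ from $-L$.

For knots in $S^3$, a rational invariant which does so would come from a nonzero Feynman diagram with an odd number of legs \cite{bn}. There are none with at most three loops, by Moskovich and Ohtsuki \cite{mo}, or with four, by Kuperberg \cite{k4}. Kuperberg \cite{k} also showed that a failure to see orientation implies a failure to separate prime unoriented knots. On the positive side, Lin \cite{lin} detected the orientation of links with at least six components, using polynomials in Milnor's invariants, and Duzhin and Karev \cite{dk} detected the orientation of \emph{string} links with two components.

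Our main result is that, for every odd prime $p$, every link with at least two components is concordant to a link which an $\mathbb F_p$-valued finite type invariant distinguishes from its reverse. Starting from the Hopf link, for example, we obtain links whose groups have only abelian nilpotent quotients, so that Milnor's invariants can play no part. We deduce that $S^3$ is the only closed oriented $3$-manifold in which finite type invariants could be blind to the orientation of null-homotopic knots.

We do not settle the case of knots in $S^3$, and we prove nothing about rational invariants. Indeed, the invariants constructed here are insensitive to the orientation of a knot in $S^3$.

The usual quantum invariants cannot see orientation because one symmetry, the Chevalley involution, takes every representation to its dual. We pass to a modular category in which each simple object is taken to its dual by some symmetry, but no symmetry does this for a certain pair of objects at once. (Davydov \cite{dav} found categories with no symmetry inducing duality among the doubles of finite groups.) A Tannakian argument, modeled on M\"uger's Galois theory \cite{mu}, then produces a link colored by this pair whose orientation is visible. We have no control over its number of components. To repair this we show that, at our root of unity, a band surgery is a linear combination of satellite operations with slice companions. Finally, the root of unity has prime power order, so the Birman--Lin expansion \cite{bl} yields finite type invariants with torsion coefficients.

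\section{An overview of Edie-Michell's result}\label{overview}
Fix an odd prime $p$ and an integer $r\geq 4$, and put
$$N=p^2,\qquad \ell=p^r,\qquad k=\ell-N,\qquad v=e^{\pi i/\ell}.$$
Let $\C$ be the category of tilting modules over Lusztig's $U_v(\mathfrak{sl}_N)$, modulo negligible morphisms. It is a unitary modular category \cite{wenzl}. Its simple objects $V_\nu$ are indexed by cyclic sequences $\nu=(\nu_i)_{i\in\mathbb Z/N}$ of nonnegative integers with sum $k$. Here $V_\nu$ is the Weyl module with highest weight $\sum_{i\neq0}\nu_i\omega_i$, which lies in the root lattice when $\sum i\nu_i\equiv0\pmod N$. Duality replaces $\nu_i$ by $\nu_{-i}$. If $V$ is the vector representation, then $V_\nu\otimes V$ has one simple summand for each nonzero $\nu_i$. The invertible objects, or \emph{simple currents}, form a cyclic group of order $N$, which acts by shifting the sequences.

Since $N$ is odd and divides $k$, the simple currents have trivial twists and their direct sum is a commutative algebra. Let $F$ be the free module functor from $\C$ to the category of modules over this algebra. We use the following standard properties \cite{br,mu,mu2}.
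\begin{enumerate}
\item $F$ is a tensor functor. Its target has a tensor autoequivalence $\sigma$ of order $N$ with $\sigma F\cong F$.
\item If $\nu$ is fixed by exactly $s$ shifts, then $FV_\nu$ is a sum of $s$ distinct simple objects, which $\sigma$ permutes cyclically. The objects $FV_\nu$ and $FV_{\nu'}$ share a summand only if $\nu'$ is a shift of $\nu$.
\item The summands of the $FV_\nu$, for $\nu$ in the root lattice, are the simple objects of a unitary modular category $\D$. On the root lattice part of $\C$ the functor $F$ is a ribbon functor to $\D$, and on $\D$ the functor $\sigma$ is braided.
\end{enumerate}

Edie-Michell \cite{em} determined the braided autoequivalences of all simple current orbifolds of type $A$. In his notation $\D=\C(\mathfrak{sl}_N,k)^0_{\operatorname{Rep}(\mathbb Z_N)}$. His exceptional cases all have level at most $16$, so for $\D$ his theorem reads as follows.

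\begin{theorem}[Edie-Michell]\label{em}
The braided autoequivalences of $\D$, up to isomorphism, form a dihedral group of order $2N$. The rotations are the powers of $\sigma$. Each reflection $\gamma$ is induced by the Chevalley involution, and satisfies $\gamma FV_\nu\cong FV_\nu^*$ and $\gamma\sigma\cong\sigma^{-1}\gamma$.
\end{theorem}

Here are the main theorems of the present paper. The components of a link are not assumed to be ordered.

\begin{theorem}\label{main}
Let $p$ be an odd prime and let $L$ be an oriented link in $S^3$ with $m\geq2$ components. There are a link $L'$ concordant to $L$, and an $\mathbb F_p$-valued finite type invariant of $m$-component links, which takes different values on $L'$ and $-L'$. If $m=2$ and one component of $L$ is unknotted, it can be kept unknotted.
\end{theorem}

\begin{theorem}\label{manifolds}
Let $p$ be an odd prime and let $M\not\cong S^3$ be a closed connected oriented $3$-manifold. There are a null-homotopic knot $K\subset M$, and an $\mathbb F_p$-valued finite type invariant of knots in $M$, which takes different values on $K$ and $-K$.
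\end{theorem}

We end this section with some notation and two preliminary results. In a unitary modular category, $d(W)$ is the dimension of $W$, and $S(W,W')$ is the trace of the double braiding on $W\otimes W'$. The matrix $S$ is invertible. Braided equivalences preserve dimensions and twists, and therefore link invariants. Call a simple object $A$ \emph{ample} if some tensor power of $A\otimes A^*$ contains every simple object.

\begin{fact}\label{strict}
If $A$ is ample and $W\not\cong\one$ is simple, then $|S(A,W)|<d(A)d(W)$.
\end{fact}
\begin{proof}
The double braiding is unitary, so the weak inequality holds, with equality only if the double braiding is a scalar $z$ of modulus one. In that case the double braiding of $A^*$ with $W$ is $\bar z$, because $S(A^*,W)=\overline{S(A,W)}$. So $W$ has trivial double braiding with $A\otimes A^*$, and hence with every object. Modularity forces $W\cong\one$.
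\end{proof}

\begin{proposition}\label{ample}
Suppose that $\nu$ lies in the root lattice, is fixed by exactly $s$ shifts, and has more than $s$ nonzero entries. Then every simple summand $W$ of $FV_\nu$ is ample in $\D$. Consequently at most $1+p+p^2$ simple objects of $\D$ fail to be ample.
\end{proposition}
\begin{proof}
The object $F(V_\nu\otimes V)$ has length greater than $s$. It is the sum of the $s$ objects $\sigma^aW\otimes FV$, which have equal length. So $W\otimes FV$ is not simple, and $\Hom(W\otimes F(V\otimes V^*),W)$ has dimension at least two. Now $V\otimes V^*=\one\oplus\mathfrak g$, where $\mathfrak g$ is the adjoint representation, and $F\mathfrak g$ is simple by (2). Therefore $W^*\otimes W$ contains $F(V\otimes V^*)$. Every simple object of $\C$ in the root lattice occurs in some $V^{\otimes jN}$, and $\one$ occurs in $(V^*)^{\otimes jN}$. Hence $W$ is ample.

A sequence not covered by the first statement is supported on one coset of the subgroup of order $s$, and is constant there. Up to shifts there is one such sequence for each $s\in\{1,p,p^2\}$, and it accounts for at most $s$ simple objects.
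\end{proof}

The number of simple objects of $\D$ tends to infinity with $r$. From now on we take $r$ so large that this number exceeds $(1+p+p^2)^2$.

\section{An invariant which sees orientation}
Let $\lambda$ and $\mu$ be the sequences of period $p$ whose first periods are
$$(k/p-3p,\ p,\ 2p,\ 0,\ldots,0)\qquad\text{and}\qquad(k/p-4p,\ p,\ 3p,\ 0,\ldots,0).$$
There are no zeros when $p=3$. The $i$th entry of a period is divisible by $p$, and it is multiplied by $pi+p\binom p2$ in the sum $\sum i\nu_i$. So $\lambda$ and $\mu$ lie in the root lattice. Since $k/p\geq 8p$, the first entry of each period is strictly the largest. Thus each sequence is fixed by exactly $p$ shifts. The largest entry is followed by $p$ but not preceded by $p$, and it differs between $\lambda$ and $\mu$. So no two of $\lambda,\lambda^*,\mu,\mu^*$ are shifts of one another.

Choose a simple summand $X$ of $FV_\lambda$. By Theorem~\ref{em} and (2), some reflection $\gamma$ satisfies $\gamma(X^*)\cong X$. Consider the permutation $Y\mapsto\gamma(Y^*)$ of the $p$ summands of $FV_\mu$. Duality commutes with $\sigma$, while $\gamma$ inverts $\sigma$. Numbering the summands cyclically, the permutation therefore has the form $a\mapsto c-a$. As $p$ is odd, this is not the identity. Choose $Y$ so that
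$$Y':=\gamma(Y^*)\not\cong Y.$$
Choose also a reflection $\gamma'$ with $\gamma'(Y^*)\cong Y$, and put $X'=\gamma'(X^*)$, a summand of $FV_\lambda$. In the unitary modular category $\E=\D\boxtimes\D$ put
$$A=X\boxtimes Y,\qquad B=Y\boxtimes X,\qquad B'=Y'\boxtimes X'.$$
Then $B\not\cong B'$. By Proposition~\ref{ample}, $X$ and $Y$ are ample in $\D$, so $A$ is ample in $\E$.

\begin{definition}
A \emph{two-colored link} is an oriented link $L=L_1\cup L_2$ in $S^3$, divided into two nonempty sublinks. Give each component the zero framing, and let $Z_\D(L;W_1,W_2)$ be the Reshetikhin--Turaev invariant with $L_i$ colored by $W_i$. Define $Z_\E$ in the same way. Put
$$Z(L)=Z_\E(L;A,B)=Z_\D(L;X,Y)\,Z_\D(L;Y,X),\qquad \delta(L)=Z(L)-Z(-L).$$
For a knot $K$ and a simple object $W$, let $J_K(W)$ be the scalar by which the zero-framed long knot $K$ acts on $W$.
\end{definition}

Notice that $Z$ is unchanged by exchanging $L_1$ and $L_2$. Reversing a component has the same effect as dualizing its color. Applying $\gamma\boxtimes\gamma'$ we obtain
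\begin{equation}\label{reverse}
Z(-L)=Z_\E(L;A^*,B^*)=Z_\E(L;A,B').
\end{equation}
The same reflections show that $J_K(X)$ and $J_K(Y)$ do not depend on the orientation of $K$. Thus $\delta$ vanishes on the split union of two knots.

Let $T$ be the $(2,\ell)$ torus knot, and let $R$ be the connected sum of $T$ with its mirror image. This is a slice knot. Suppose that a band is attached to a link compatibly with orientations. Shrinking the band, we find a ball which the link meets in two antiparallel strands, with the band running between them. To \emph{tie a knot $K$ at the band} is to discard the band and replace these strands by the untwisted $2$-cable of $K$. This is a satellite operation along the unknot which encircles the two strands. If $K$ is slice, it preserves the concordance class.

\begin{theorem}\label{delta}
Let $L=L_1\cup L_2$ be a link with two components. By tying connected sums of copies of $R$ at finitely many disjoint bands, one can obtain from $L$ a link $L'$ with $\delta(L')\neq0$. If $L_2$ is unknotted, the bands can all be attached to $L_1$.
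\end{theorem}
\begin{proof}
The plan is as follows. The first three claims find a two-colored link with $\delta\neq0$ and with the same linking number as $L$. It may have many components. The fourth claim reaches this link from $L$ by band surgeries, and the fifth replaces the surgeries by tying.

\begin{claim}\label{stab}
Every braided autoequivalence $\Phi$ of $\E$ with $\Phi(A)\cong A$ also fixes $B$ and $B'$ up to isomorphism.
\end{claim}
\begin{proof}
The fusion subcategory $\Phi(\D\boxtimes\one)$ has more than $(1+p+p^2)^2$ simple objects. So it contains some $W\boxtimes W'$ in which one factor is ample. If $W$ is ample, then the subcategory contains $(W\otimes W^*)\boxtimes\one$, hence all of $\D\boxtimes\one$. Counting simple objects, it equals $\D\boxtimes\one$. If $W'$ is ample, it equals $\one\boxtimes\D$. The same holds for $\Phi(\one\boxtimes\D)$.

Thus $\Phi$ preserves or exchanges the two factors, and it induces autoequivalences $\Phi_1,\Phi_2$ of $\D$. An exchange would give $\Phi_1(X)\cong Y$. Theorem~\ref{em} excludes this, since $\mu$ is not a shift of $\lambda$ or $\lambda^*$. So $\Phi_1$ fixes $X$ and $\Phi_2$ fixes $Y$. Neither is a reflection, because neither $\lambda$ nor $\mu$ is a shift of its dual. Both are therefore powers of $\sigma^p$, and these fix every summand of $FV_\lambda$ and $FV_\mu$.
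\end{proof}

We regard a word $w$ in the letters $A,A^*$ as an object of $\E$. Let $\mathcal T(w,w')\subset\Hom(w,w')$ be the span of the values of oriented framed tangles colored by $A$. Closed components are allowed. These spaces are closed under composition, tensor product and adjoint.

\begin{claim}\label{tannaka}
Let $O$ be a set of simple objects of $\E$, closed under isomorphism and under all braided autoequivalences which fix $A$. For every word $w$, the projection of $w$ onto its summands in $O$ belongs to $\mathcal T(w,w)$.
\end{claim}
\begin{proof}
We begin with the projection $\Pi_w$ onto the summands isomorphic to $\one$. Encircling $w$ by two oppositely oriented loops colored by $A$ multiplies each simple summand $W$ by $|S(A,W)/d(W)|^2$. By Fact~\ref{strict}, this equals $d(A)^2$ only for $W\cong\one$. So $\Pi_w$ is a polynomial in this tangle.

Let $\Hs_w$ be the Hilbert space $\Hom(\one,w)$. The tensor product $\Hs_{w_1}\otimes\cdots\otimes\Hs_{w_j}$ is the image of $\Pi_{w_1}\otimes\cdots\otimes\Pi_{w_j}$ acting on $\Hs_{w_1\cdots w_j}$. Form a category with these tensor products as objects. Its morphisms are the maps induced by elements of $\mathcal T$, composed on both sides with the projections. It is closed under tensor products and adjoints. It contains the flips, since the braiding takes $x\otimes y$ to $y\otimes x$ for $x\in\Hs_w$ and $y\in\Hs_{w'}$. It has duals, given by cups and caps composed with $\Pi_w\otimes\Pi_{w^*}$.

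By Tannaka--Krein duality \cite{mu3}, the morphisms in such a category of Hilbert spaces are exactly the intertwiners for its group $G$ of unitary monoidal natural automorphisms. In particular
\begin{equation}\label{invariants}
\Hs_w^G=\mathcal T(\one,w).
\end{equation}
An element $g\in G$ acts on all the $\Hs_w$, commutes with tangles, and satisfies $g(x\otimes y)=gx\otimes gy$. Let it act on $\Hom(w,w')\cong\Hs_{w'w^*}$. The composite and the tensor product of morphisms $x,y$ are obtained by applying tangles to $x\otimes y$. So $g$ preserves both operations, and it fixes identities and braidings. It is therefore a braided automorphism of the full subcategory on the words, and it is the identity on objects. Since $A$ is ample, adjoining summands and direct sums extends $g$ to a braided autoequivalence of $\E$ which fixes $A$. This preserves $O$, so $g$ fixes the projection in the statement. Now apply \eqref{invariants}.
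\end{proof}

\begin{claim}\label{pattern}
For every integer $n$ there is a two-colored link $P\cup U$, in which $U$ is an unknot, such that $\operatorname{lk}(P,U)=n$ and $\delta(P\cup U)\neq0$.
\end{claim}
\begin{proof}
Since $S$ is invertible, some simple object $W$ has $S(W,B)\neq S(W,B')$. Let $O$ be its orbit under the braided autoequivalences which fix $A$. By Claim~\ref{stab}, the functions $S(\cdot,B)$ and $S(\cdot,B')$ are constant on $O$.

As $A$ is ample, there is a nonempty word $w$ containing $W$ in which the number of letters $A$ minus the number of letters $A^*$ is $n$. Let $a>0$ be the number of simple summands of $w$ which lie in $O$. Close up the projection onto these summands around an axis $U$. The value is $aS(W,B)$ if $U$ is colored by $B$, and it is $aS(W,B')$ if $U$ is colored by $B'$. By Claim~\ref{tannaka}, the closure $P$ of some tangle must also give different values for these two colors. Changing the framing of $P$ multiplies both values by the same nonzero scalar. The claim follows from \eqref{reverse}.
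\end{proof}

Call an oriented band \emph{monochromatic} if both of its feet have the same color.

\begin{claim}\label{cobordism}
If $\operatorname{lk}(P,U)=\operatorname{lk}(L_1,L_2)$, then $P\cup U$ is obtained from $L$ by surgery on finitely many disjoint monochromatic bands. If $L_2$ is unknotted, they can all be attached to $L_1$.
\end{claim}
\begin{proof}
First allow a sequence of surgeries and isotopies. The oriented smoothing of a crossing is a band surgery, and band surgeries are reversible. So we may change crossings within a color, and thereby unknot $L_2$. Now $L_1$ lies in a solid torus, and we draw it on an annulus. Smooth all of its crossings, merge adjacent essential circles of opposite orientation, and absorb the inessential circles. We are left with coherently oriented parallel circles, or with a single trivial circle if the linking number is zero. This result depends only on the linking number, so it can also be reached from $P\cup U$.

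After a surgery, the band just used is a thin neighborhood of its cocore arc. By general position the later bands can be taken to miss it. Hence the surgeries can be done simultaneously, along disjoint bands attached to $L$.
\end{proof}

In the appendix we show that $|J_T(W)|<1$ for every simple object $W\not\cong\one$ of $\D$. We have $J_R=|J_T|^2$ and $J_R(W\boxtimes W')=J_R(W)J_R(W')$. So there is a polynomial $f(x)=\sum c_jx^j$ such that, for all simple $W,W'\in\D$,
\begin{equation}\label{poly}
f\bigl(J_R(W)J_R(W')\bigr)=\begin{cases}1&\text{if }W\cong W'\cong\one,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{claim}\label{bands}
Let $L^\flat$ be obtained from $L$ by surgery on $b$ disjoint monochromatic bands. Let $L(j_1,\ldots,j_b)$ be obtained from $L$ by tying the sum of $j_i$ copies of $R$ at the $i$th band. Then, for some $\kappa\neq0$,
$$\delta(L^\flat)=\kappa\sum_{j_1,\ldots,j_b}c_{j_1}\cdots c_{j_b}\,\delta\bigl(L(j_1,\ldots,j_b)\bigr).$$
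\end{claim}
\begin{proof}
The two strands at a band carry the object $C\otimes C^*$, where $C$ is their color. The untwisted cable of a knot $K$ acts on each simple summand $W$ of this object by $J_K(W)$. Since $J$ is multiplicative under connected sum, \eqref{poly} says that the combination of cables with coefficients $c_j$ is the projection onto $\one\subset C\otimes C^*$. As $C$ is simple, this projection is $d(C)^{-1}$ times a cap followed by a cup, and that tangle is the result of the band surgery.

This proves the formula with $Z$ in place of $\delta$. The factor $\kappa$ is a product of dimensions, and of twists which restore the zero framing on $L^\flat$. Dual objects have the same dimension and twist, so the formula for the reversed links has the same $\kappa$.
\end{proof}

Take $P\cup U$ from Claim~\ref{pattern} with $n=\operatorname{lk}(L_1,L_2)$, and take the bands from Claim~\ref{cobordism}. The left side in Claim~\ref{bands} is nonzero, so some term on the right is nonzero.
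\end{proof}

\section{Relation to finite type invariants}
Let $\Oo=\mathbb Z[v]$ and $h=v^2-1$. Since $v^2$ has odd prime power order, $\Oo=\mathbb Z[v^2]$ and $\Oo/h\Oo=\mathbb F_p$.

\begin{lemma}\label{divisible}
Let $\zeta$ be either $Z$ or $Z_\D(\,\cdot\,;X,Y)$, restricted to links with two components. There is a finitely generated $\Oo$-submodule $\Lambda\subset\mathbb C$ with the following property. Given a diagram and $n\geq0$ disjoint sets of its crossings, the alternating sum of $\zeta$ over the $2^n$ ways of switching these sets lies in $h^n\Lambda$.
\end{lemma}
\begin{proof}
Away from the given crossings, cut the link open to a string link. Color it by the Weyl modules $V_\lambda$ and $V_\mu$. The passage to $\C$ and then to $\D$ is by ribbon functors, and $X\otimes Y$ is a summand of $F(V_\lambda\otimes V_\mu)$. So $Z_\D(\,\cdot\,;X,Y)$ is a fixed $\mathbb C$-linear function $\phi$ of the resulting matrix on $V_\lambda\otimes V_\mu$.

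In Lusztig's integral bases, the matrices of cups, caps and crossings have entries in $\Oo$; see \cite{le}. No fractional powers of $v$ occur, because all weights lie in the root lattice. Modulo $v-v^{-1}$ the quasi-$R$-matrix is the identity, and $v^j\equiv v^{-j}$. Thus the matrices of a positive and a negative crossing agree modulo $h$. This remains true when we correct the framing by including the inverse twist at each self-crossing, since twists are powers of $v^2$.

Let $x_i\in\{0,1\}$ record whether the $i$th set is switched. The matrix of the string link is then a polynomial in $hx_1,\ldots,hx_n$, whose coefficients are matrices over $\Oo$. The alternating sum kills each monomial which omits a variable. So we may take $\Lambda$ to be the image under $\phi$ of the matrices over $\Oo$. For $Z$, apply the same argument to the tensor product of the matrices for the two colorings.
\end{proof}

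Call a complex valued invariant \emph{$h$-adic} if there is a finitely generated $\Oo$-module $\Lambda\subset\mathbb C$ such that, for all $n\geq 0$, its alternating sum over the resolutions of $n$ double points lies in $h^n\Lambda$.

\begin{proposition}\label{reduce}
If an $h$-adic invariant $u$ distinguishes two knots or links, then so does an $\mathbb F_p$-valued finite type invariant.
\end{proposition}
\begin{proof}
The module $\Lambda$ is torsion-free and $h$ is not a unit, so $\bigcap h^n\Lambda=0$. For some $n$, the reduction $\bar u$ with values in the finite $p$-group $Q=\Lambda/h^n\Lambda$ therefore distinguishes the pair.

Index the resolutions of any singular link by variables $x_i\in\{0,1\}$, and write $x_I=\prod_{i\in I}x_i$. On these resolutions $\bar u=\sum_{|I|<n}a_Ix_I$ with $a_I\in Q$. In the group ring $\mathbb F_p[Q]$ this gives
$$[\bar u]=\prod_{|I|<n}\bigl(1+([a_I]-1)x_I\bigr).$$
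The augmentation ideal of $\mathbb F_p[Q]$ has vanishing $e$th power for some $e$. So the product has degree less than $ne$ in the $x_i$, however many double points there are. Thus every coefficient of $[\bar u]$ is a finite type invariant, and one of them distinguishes the pair.
\end{proof}

The proof of Lemma~\ref{divisible}, applied to a long knot, also shows that $J_K(X)$ and $J_K(Y)$ lie in $1+h\Oo$. In particular
\begin{equation}\label{nonzero}
J_K(A)=J_K(B)\neq0\quad\text{for every knot }K.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
For a link with components $L_1,\ldots,L_m$, put $u(L)=\sum_{i<j}\delta(L_i\cup L_j)$. This does not depend on the numbering. It is $h$-adic by Lemma~\ref{divisible}, and $u(-L)=-u(L)$. By Proposition~\ref{reduce} it suffices to find $L'$ concordant to $L$ with $u(L')\neq0$.

Apply Theorem~\ref{delta} to $L_1\cup L_2$, choosing the bands thin enough to miss the other components. The result $L'$ is concordant to $L$, and $\delta(L'_1\cup L'_2)\neq0$. If $m=2$ we are done. In general, add $a_i$ local copies of $R$ to the $i$th component. This preserves the concordance class and changes $u$ to
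$$\sum_{i<j}\delta(L'_i\cup L'_j)\,t_it_j,\qquad t_i=J_R(A)^{a_i}.$$
This is a nonzero polynomial in the $t_i$. By \eqref{nonzero} and the appendix, $0<J_R(A)<1$, so each $t_i$ ranges over an infinite set. Some choice of the $a_i$ therefore gives a nonzero value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{manifolds}]
By prime decomposition and geometrization, $\pi=\pi_1(M)$ is nontrivial, and every compact subset of the universal cover $\tilde M$ lies in a submanifold diffeomorphic to $S^3$ with finitely many open balls removed. Filling in the balls, we regard any link in $\tilde M$ as a link in $S^3$. By Alexander's theorem its type does not change when the submanifold is enlarged. So the type is well defined, and deck transformations preserve it.

By Theorem~\ref{delta} there is a two-component link $L=L_1\cup L_2$ with $\delta(L)\neq0$. Place it in a ball $D\subset M$, and attach to $D$ a $1$-handle representing an element $g\neq1$ of $\pi$. Join $L_1$ to $L_2$ by a band which runs once over the handle. This gives a null-homotopic knot $K_g$. One of its lifts consists of a copy of $L_1$ in a lift $\tilde D$ of $D$, banded to a copy of $L_2$ in $g\tilde D$.

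\vspace{1em}
\noindent{\bf Case 1.} Some $g\in\pi$ has $g^2\neq1$. For a null-homotopic knot $K$ with lift $\tilde K$, put
$$u(K)=\sum_{x\in\pi\setminus\{1\}}\delta(\tilde K\cup x\tilde K),$$
and put $u=0$ on all other knots. All but finitely many of these links are split, so the sum is finite. It does not depend on the lift, and $u(-K)=-u(K)$. If $K$ is singular, the double points of $\tilde K\cup x\tilde K$ fall into disjoint sets, possibly empty, according to their images in $M$. So $u$ is $h$-adic by Lemma~\ref{divisible}.

Now take $K=K_g$. Unless $x=g^{\pm1}$, the knots $\tilde K$ and $x\tilde K$ lie in disjoint balls. For $x=g$ they lie in the three distinct balls $\tilde D,g\tilde D,g^2\tilde D$ together with two handles, and this union is again a ball. The link which they form is $L$, with a local copy of $L_1$ added to $L_2$ and a local copy of $L_2$ added to $L_1$. The link for $x=g^{-1}$ is a translate of this one. Hence
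$$u(K_g)=2J_{L_1}(A)J_{L_2}(A)\,\delta(L),$$
which is nonzero by \eqref{nonzero}.

\vspace{1em}
\noindent{\bf Case 2.} Every element of $\pi$ has square $1$. Then $\pi$ is finite abelian and acts freely on $S^3$, so $\pi=\{1,g\}$. For null-homotopic $K$ put $u(K)=Z_\D(\tilde K\cup g\tilde K;X,Y)$, and put $u=0$ on other knots. As before, this is independent of the lift and is $h$-adic.

There is a band on $K_g$ whose surgery recovers $L$. Let $K(j)$ be obtained by tying the sum of $j$ copies of $R$ at this band. In the cover, the sum is tied at two bands, one colored by $X$ and one by $Y$. By \eqref{poly}, the combination of these pairs of cables with coefficients $c_j$ projects both $X\otimes X^*$ and $Y\otimes Y^*$ onto $\one$. So, as in Claim~\ref{bands}, it performs both surgeries. The result is the split union of a copy of $L$ colored by $(X,Y)$ and a copy colored by $(Y,X)$, whose value is $Z(L)$. The same holds after reversal, so for some $\kappa\neq0$ we have
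$$\delta(L)=\kappa\sum_jc_j\bigl(u(K(j))-u(-K(j))\bigr).$$
Therefore $u$ distinguishes some $K(j)$ from its reverse.

\vspace{1em}
In both cases Proposition~\ref{reduce} finishes the proof.
\end{proof}

\section{Appendix}
Here we carry out the torus knot calculation used in \eqref{poly}. It says that at our root of unity, adding $T$ to a strand has the effect of encircling the strand by a loop of a fixed color. Let $\rho$ be half the sum of the positive roots, and identify a sequence $\nu$ with its highest weight.

\begin{lemma}
If $\nu$ lies in the root lattice, then
$$J_T(V_\nu)=\frac{S(V_\nu,V_\rho)}{d(V_\nu)\,d(V_\rho)}.$$
Consequently $|J_T(W)|<1$ for every simple object $W\not\cong\one$ of $\D$.
\end{lemma}
\begin{proof}
For the moment let $v$ be generic. Write the second Adams operation as $\psi^2V_\nu=\sum_\eta m_\eta V_\eta$. The Rosso--Jones formula \cite{rj} states that
$$d(V_\nu)J_T(V_\nu)=v^{-2\ell(\nu,\nu+2\rho)}\sum_\eta m_\eta\,v^{\ell(\eta,\eta+2\rho)/2}\,d(V_\eta).$$
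If $m_\eta\neq0$, then by Weyl's character formula $\eta+\rho$ is conjugate under the Weyl group to $2\beta+\rho$, for some weight $\beta$ of $V_\nu$. Thus
$$(\eta,\eta+2\rho)/2=2(\beta,\beta)+2(\beta,\rho),$$
which is even because $\beta$ lies in the root lattice. At $v=e^{\pi i/\ell}$, all the displayed powers of $v$ are therefore equal to $1$. Summing over the weights of $V_\nu$ with multiplicity, we get
$$d(V_\nu)J_T(V_\nu)=\sum_\eta m_\eta\,d(V_\eta)=\sum_\beta v^{4(\beta,\rho)}.$$
On the other hand, $S(V_\nu,V_\eta)/d(V_\eta)=\sum_\beta v^{2(\beta,\eta+\rho)}$ for every simple object $V_\eta$ of $\C$. Taking $\eta=\rho$ gives the formula.

The sequence of $\rho$ is $(k-N+1,1,\ldots,1)$. It lies in the root lattice because $N$ is odd, and no nontrivial shift fixes it. So $FV_\rho$ is simple, and it is ample by Proposition~\ref{ample}. Let $W$ be a simple summand of $FV_\nu$, so that $J_T(W)=J_T(V_\nu)$. The formula gives $|J_T(W)|\leq1$. If equality holds, then the double braiding of $V_\nu$ with $V_\rho$ is a scalar, and hence so is that of $W$ with $FV_\rho$. By Fact~\ref{strict}, $W\cong\one$.
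\end{proof}

\end{document}
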